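\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathbf{j}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\ed}{\,\mathrm{d}}
\let\epsilon=\varepsilon
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Strong diamagnetism in three dimensions]{Strong diamagnetism in three dimensions:\\ general domains, and the ball at every field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

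\begin{document}

\begin{abstract}
We study the lowest eigenvalue of the magnetic Neumann operator with a constant field in a bounded domain in $\R^3$. If the boundary is of class $C^1$, we prove that the eigenvalue is strictly increasing for large fields, with optimal asymptotic bounds on its derivative. This answers a question of Fournais and Persson. For the ball we prove that the eigenvalue is strictly increasing at every field strength. We also give a Lipschitz domain for which monotonicity fails at arbitrarily large fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The operator and main results}
Let $U\subset\R^3$ be a bounded Lipschitz domain and let
\[
\A=\tfrac12(-x_2,x_1,0),
\]
so that $B\A$ generates the constant magnetic field $Be_3$. For $B>0$ the magnetic Neumann operator $\Ham_U(B)$ is defined by the quadratic form
\[
\q_B[\Psi]=\int_U|(-i\nabla+B\A)\Psi|^2\ed x,\qquad \Psi\in H^1(U).
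\]
We write $\lambda_U(B)$ for its lowest eigenvalue, and $\lambda'_{U,+}(B)\le\lambda'_{U,-}(B)$ for the right and left derivatives of $\lambda_U$. Throughout, $\Omega$ is the unit ball.

The constants $\Theta_0\approx0.590$ and $\delta_0\approx0.586$ below come from the de~Gennes operator, see Appendix~\ref{sec:model}. They satisfy $\frac12<\Theta_0<1$ and $0<\delta_0<1$, whence $\Theta_0-\frac12\delta_0>0$.

\begin{thm}\label{thm:general}
Let $U\subset\R^3$ be a bounded domain with $C^1$ boundary. Then
\begin{equation}\label{eq:bounds}
\Theta_0-\frac12\delta_0\le\liminf_{B\to\infty}\lambda'_{U,+}(B)
\le\limsup_{B\to\infty}\lambda'_{U,-}(B)\le\Theta_0+\frac12\delta_0 .
\end{equation}
In particular, $\lambda_U$ is strictly increasing on $[B_0,\infty)$ for some $B_0>0$.
\end{thm}

For $U=\Omega$ this is the monotonicity theorem of Fournais and Persson~\cite{fope}. Our second result shows that in their case no threshold $B_0$ is needed.

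\begin{thm}\label{thm:ball}
For the unit ball, $\lambda'_{\Omega,+}(B)>0$ for every $B>0$. Hence $\lambda_\Omega$ is strictly increasing on $(0,\infty)$.
\end{thm}

The constants in Theorem~\ref{thm:general} cannot be improved, and $C^1$ cannot be replaced by Lipschitz.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] There is a bounded convex domain with $C^{1,1}$ boundary for which the first and the last inequality in~\eqref{eq:bounds} are equalities.
\item[(ii)] There is a bounded Lipschitz domain $U$ such that $\lambda_U$ is strictly decreasing on $[2k-\frac23,2k-\frac13]$ for every large integer $k$.
\end{itemize}
\end{thm}

\subsection{Motivation}
\subsubsection{Strong diamagnetism}
Monotonicity of the ground state energy in $B$ is known as strong diamagnetism. It can fail for variable fields~\cite{erdos,fosu}, in thin domains~\cite{heka} and for Robin boundary conditions~\cite{kasu,miranda}. For constant fields in smooth simply connected planar domains, Fournais and Helffer proved that it holds for large $B$~\cite{fohe06,fohe07}; corners are treated in~\cite{bofo}.

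In three dimensions the ground states concentrate near the set $\Gamma\subset\partial U$ where the field is tangent to the boundary. For smooth domains with a non-degenerate $\Gamma$, Helffer and Morame~\cite{hemo04} obtained
\begin{equation}\label{eq:hemo}
\lambda_U(B)=\Theta_0B+\widehat\gamma_0B^{2/3}+o(B^{2/3}),\qquad\widehat\gamma_0>0,
\end{equation}
where $\widehat\gamma_0$ is the minimum of a geometric function on $\Gamma$. A finer expansion for generic domains is due to H\'erau and Raymond~\cite{hera}. Fournais and Helffer~\cite{fohe09} deduced from~\eqref{eq:hemo} that $\lambda_U$ increases for large $B$, provided that no component of $\Gamma$ consists entirely of minimum points. This excludes the ball, which was handled in~\cite{fope} through an expansion of $\lambda_\Omega$ with remainder $o(1)$. General smooth domains were left as an open question there, and Theorem~\ref{thm:general} settles it.

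Our proof needs only the leading term of $\lambda_U$. We multiply the ground state by a complex function and use that the energy cannot decrease. This is a form of Bloch's argument on persistent currents~\cite{bohm,vignale}. The point here is the choice of multiplier, which bounds the oscillating part of $\lambda_U'$ whatever the shape of $\Gamma$.

Monotonicity for \emph{all} $B>0$ was conjectured for the disc by Helffer and L\'ena~\cite{hele} and recently proved by L\'ena and Sundqvist~\cite{lesu}. Their proof rests on the representation of the radial eigenfunctions by Kummer functions, which has no counterpart in the ball. Two of its ingredients do appear below: a dilation identity, and a first order operator linking neighbouring angular momenta. We use the latter to produce a trial state, and conclude with a one-dimensional trace inequality. We do not know whether Theorem~\ref{thm:ball} extends to all convex domains.

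\subsubsection{Superconductivity}
Consider the Ginzburg--Landau functional of a sample $U$ with parameter $\kappa$ in the applied field $\kappa\sigma e_3$, as in~\cite{fohe09,fope}. Let $\mathcal N(\kappa)$ be the set of $\sigma>0$ for which it has a minimizer with non-zero order parameter. If $U$ is smooth, bounded and simply connected, with connected boundary, then by~\cite{fohe09}
\[
\mathcal N(\kappa)=\{\sigma>0\mid\lambda_U(\kappa\sigma)<\kappa^2\}
\]
for all large $\kappa$. Take also $\kappa^2>\sup_{(0,B_0]}\lambda_U$. Theorem~\ref{thm:general} then gives the following.

\begin{cor}
For every such $U$ and all large $\kappa$ we have $\mathcal N(\kappa)=(0,H_{C_3}(\kappa))$, where $H_{C_3}(\kappa)$ is the unique solution $\sigma$ of $\lambda_U(\kappa\sigma)=\kappa^2$.
\end{cor}

For the ball, Theorem~\ref{thm:ball} shows that this equation has a unique solution for every $\kappa>0$.

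\subsection{Organization of the paper}
Section~\ref{sec:current} contains the bound on the current of a ground state. In Section~\ref{sec:half} we estimate the resulting expression in a half-space, and in Section~\ref{sec:general} we prove Theorem~\ref{thm:general} by localization. Section~\ref{sec:ball}, which is independent of these three, contains the proof of Theorem~\ref{thm:ball}. The examples of Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:sharp}. What we need about the de~Gennes operator is collected in Appendix~\ref{sec:model}.

\subsection{Currents, derivatives and angular momentum}
The current of $\Psi$ is
\[
\J[\Psi]=\re\bigl(\overline\Psi\,(-i\nabla+B\A)\Psi\bigr).
\]
The forms $\q_B$ make up an analytic family of type (B), see~\cite[Chapter~VII]{kato}. Locally, $\lambda_U$ is therefore the minimum of finitely many analytic functions. It is locally Lipschitz, its one-sided derivatives exist, and each of them equals
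\begin{equation}\label{eq:FH}
\lambda'=2\int_U\A\cdot\J[\Psi]\ed x
\end{equation}
for some normalized ground state $\Psi$.

Suppose that $U$ is invariant under rotations about the $x_3$ axis, and let $(r,\varphi,z)$ be cylindrical coordinates. For $m\in\Z$ and real $u=u(r,z)$ we have
\begin{equation}\label{eq:qm}
\q_B[ue^{-im\varphi}]=\int_U\Bigl(u_r^2+u_z^2+\frac{y^2}{r^2}u^2\Bigr)\ed x,
\qquad y=\frac B2r^2-m .
\end{equation}
The operator splits according to $m$, and each part has real coefficients. So the ground state in~\eqref{eq:FH} can be taken of the form $ue^{-im\varphi}$ with $u$ real, and then
\begin{equation}\label{eq:FHm}
\lambda'=\int_Uy\,u^2\ed x .
\end{equation}

\section{A bound on the current}\label{sec:current}

We write $x_\perp=(x_1,x_2,0)$, and $|\nabla F|^2=\sum_k|\nabla F_k|^2$ for a vector field $F$.

\begin{lemma}\label{lem:current}
Let $\Psi$ be a normalized ground state of $\Ham_U(B)$, let $\J=\J[\Psi]$ and let $\lambda'$ be given by~\eqref{eq:FH}. For a real Lipschitz vector field $W=(W_1,W_2,0)$ put $\mathbf a_W=\frac12(W_1\nabla W_2-W_2\nabla W_1)$. Then
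\begin{equation}\label{eq:current}
\Bigl|\lambda'+2\int_U(e_3\times W+\mathbf a_W)\cdot\J\ed x\Bigr|
\le\frac12\int_U|\nabla(x_\perp+W)|^2|\Psi|^2\ed x .
\end{equation}
In particular, $|\lambda'|\le1$.
\end{lemma}

\begin{proof}
Let $f$ be a complex Lipschitz function. We expand $\q_B[f\Psi]$ and subtract the real part of the eigenvalue equation tested against $|f|^2\Psi$. This gives
\begin{equation}\label{eq:gsr}
0\le\q_B[f\Psi]-\lambda_U(B)\|f\Psi\|^2
=\int_U\Bigl(|\nabla f|^2|\Psi|^2+2\im(\overline f\nabla f)\cdot\J\Bigr)\ed x .
\end{equation}
For $f=(x_1+W_1)\pm i(x_2+W_2)$ we have $|\nabla f|^2=|\nabla(x_\perp+W)|^2$ and
\[
\im(\overline f\nabla f)=\pm\bigl(2\A+2e_3\times W+2\mathbf a_W+\nabla(x_1W_2-x_2W_1)\bigr).
\]
The gradient does not contribute. Indeed, for real Lipschitz $\phi$ the imaginary part of the eigenvalue equation tested against $\phi\Psi$ reads $\int_U\J\cdot\nabla\phi\ed x=0$. The two choices of sign give~\eqref{eq:current}, and $W=0$ gives the last claim.
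\end{proof}

\section{An estimate in the half-space}\label{sec:half}

In this section $B=1$ and $\q=\q_1$. We fix a sign $\varsigma\in\{-1,1\}$ and a real function $G\in C_0^\infty(\R)$. Constants may depend on $G$. To a point $p$ and a unit vector $N$ we associate the half-space $\Pi_{p,N}=\{N\cdot(x-p)>0\}$ and the vector field
\[
W_{p,N}(x)=G\bigl(N\cdot(x-p)\bigr)N_\perp .
\]
For a vector field $W$ we put
\[
L_W[v]=\int\Bigl(\frac12|\nabla(x_\perp+W)|^2|v|^2-2\varsigma(e_3\times W)\cdot\J[v]\Bigr)\ed x,
\]
the integral being over the domain of $v$. The number $\ell_\varsigma(G)$ is defined in~\eqref{eq:ell}.

\begin{lemma}\label{lem:half}
For every $\epsilon>0$ there exists $M>0$ such that, for all $p$ and $N$ and all $v\in H^1(\Pi_{p,N})$ with bounded support,
\begin{equation}\label{eq:half}
L_{W_{p,N}}[v]\le\bigl(\ell_\varsigma(G)+\epsilon\bigr)\|v\|^2+M\bigl(\q[v]-\Theta_0\|v\|^2\bigr).
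\end{equation}
\end{lemma}

\begin{proof}
After a translation, a rotation about the $x_3$ axis and a change of gauge, we may assume that $p=0$, that $N=(\cos\theta,0,\sin\theta)$ with $|\theta|\le\pi/2$, and that the potential is $(0,x_1,0)$. Write $W=W_{0,N}$. We first recall from~\cite{hemo02} that
\begin{equation}\label{eq:angle}
\q[v]\ge(\Theta_0\cos^2\theta+\sin^2\theta)\|v\|^2 .
\end{equation}
To see this, let $X=N\cdot x>0$ and $Y=x_3\cos\theta-x_1\sin\theta$, and let $k$ be the Fourier variable dual to $x_2$. The form becomes that of
\[
\bigl(-\partial_X^2+V\cos^2\theta\bigr)+\bigl(-\partial_Y^2+V\sin^2\theta\bigr),
\qquad V=(k+X\cos\theta-Y\sin\theta)^2 .
\]
By scaling, the two terms are at least $\Theta_0\cos^2\theta$ and $\sin^2\theta$ respectively.

In particular the last term in~\eqref{eq:half} is non-negative, so we are free to increase $M$. Since $|L_W[v]|\le C(\q[v]+\|v\|^2)$ and $\Theta_0<1$, the bound~\eqref{eq:angle} also proves~\eqref{eq:half} for $|\theta|\ge\theta_0$, for any fixed $\theta_0>0$ and a large enough $M$.

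Now let $|\theta|\le\theta_0\le\pi/4$ and put $t=x_1+x_3\tan\theta$. The half-space is $\{t>0\}$ and $W=\cos\theta\,G(t\cos\theta)e_1$. As $G$ has compact support,
\[
L_W[v]\le\int\Bigl(\frac{1+(1+G'(t))^2}2|v|^2-2\varsigma G(t)\,e_2\cdot\J[v]\Bigr)\ed x
+C\theta_0\bigl(\q[v]+\|v\|^2\bigr).
\]
Take the Fourier transform in $x_2$. For fixed $k$ and $x_3$ we have $k+x_1=t+\xi$ with $\xi=k-x_3\tan\theta$. In the notation of Appendix~\ref{sec:model}, the integral above is thus the integral over $(k,x_3)$ of $\mathfrak l_\xi[\hat v]$, while $\q[v]$ is at least the integral of $\h_\xi[\hat v]$. We apply Lemma~\ref{lem:stable} with $\epsilon/2$, and obtain~\eqref{eq:half} by choosing $\theta_0$ so small that $2C\theta_0\le\epsilon/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We keep the notation of Section~\ref{sec:half} and work with unit field in the dilated domain $U_B=\sqrt B\,U$. Its lowest eigenvalue is $\lambda_U(B)/B$, and the right-hand side of~\eqref{eq:FH} is unchanged by the dilation. Let $\lambda'$ be either one-sided derivative of $\lambda_U$ at $B$, and let $\Psi$ be a corresponding normalized ground state in $U_B$.

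Fix $\epsilon>0$ and let $M$ be as in Lemma~\ref{lem:half}. Then fix $R\ge1$. Below, $o(1)$ refers to the limit $B\to\infty$ with these parameters fixed, and $C$ is independent of $\epsilon$, $R$ and $B$.

\subsection{Flattening the boundary}
Let $p\in\partial U_B$ and let $N$ be the interior unit normal at $p$. Within distance $10R$ of $p$, the boundary is the graph over the tangent plane of a function $g$ with $\|g\|_{C^1}=o(1)$. This holds uniformly in $p$, since $\partial U$ is compact and of class $C^1$.

Change gauge so that the potential is $\A(x-p)$. If $v\in H^1(U_B)$ is supported within distance $4R$ of $p$, define $\tilde v$ on $\Pi_{p,N}$ by $\tilde v(x)=v(x+g(x')N)$, where $x'$ is the tangential part of $x-p$. This change of variables preserves volume and is $o(1)$-close to the identity in $C^1$. The potential is bounded by $CR$ on the supports. Hence $\|\tilde v\|=\|v\|$ and
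\begin{equation}\label{eq:flat}
\bigl|\q[\tilde v]-\q[v]\bigr|+\bigl|L_{W_{p,N}}[\tilde v]-L_{W_{p,N}}[v]\bigr|
=o(1)\bigl(\q[v]+\|v\|^2\bigr).
\end{equation}

At a point where $x_1$ is minimal on $\overline{U_B}$ we have $N=e_1$. In the half-space $\{x_1>0\}$, with the potential $(0,x_1,0)$, cutting off $u_0(x_1)e^{i\xi_0x_2}$ on larger and larger scales gives Rayleigh quotients tending to $\Theta_0$. Transplanting these functions by~\eqref{eq:flat}, with arbitrarily large radii, we get
\begin{equation}\label{eq:upper}
\limsup_{B\to\infty}\lambda_U(B)/B\le\Theta_0 .
\end{equation}

\subsection{Construction of the multiplier}
Choose real smooth functions $\chi_k$, $k\in\Z^3$, supported in the cubes $Q_k=R(k+[-1,1]^3)$, with $\sum\chi_k^2=1$ and $|\nabla\chi_k|\le C/R$. By the IMS formula and~\eqref{eq:upper}, the functions $\Psi_k=\chi_k\Psi$ satisfy
\begin{equation}\label{eq:ims}
\sum_k\|\Psi_k\|^2=1,\qquad\sum_k\q[\Psi_k]\le\Theta_0+CR^{-2}+o(1).
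\end{equation}
If $Q_k$ meets $\partial U_B$, choose $p_k\in Q_k\cap\partial U_B$, let $N_k$ be the interior normal there, and set $W^k=W_{p_k,N_k}$. Otherwise set $W^k=0$. We shall apply Lemma~\ref{lem:current} with
\[
W=\sum_k\chi_k^2W^k .
\]
The fields $W^k$ and their gradients are uniformly bounded, and each point lies in a bounded number of cubes. By convexity,
\[
|\nabla(x_\perp+W)|^2\le\sum_k\chi_k^2|\nabla(x_\perp+W^k)|^2+CR^{-1}.
\]
Next, write $W=\sum\phi_k(N_k)_\perp$ with $\phi_k=\chi_k^2G(N_k\cdot(x-p_k))$, summing over the cubes that meet the boundary. Then
\[
\mathbf a_W=\frac12\sum_{k,l}\bigl(e_3\cdot(N_k\times N_l)\bigr)\phi_k\nabla\phi_l .
\]
Only intersecting cubes contribute, and for these $|N_k-N_l|=o(1)$. Thus $\|\mathbf a_W\|_\infty=o(1)$. Finally, $\|\J[\Psi]\|_{L^1}\le\q[\Psi]^{1/2}$ is bounded and $\chi_k^2\J[\Psi]=\J[\Psi_k]$. So Lemma~\ref{lem:current} gives
\begin{equation}\label{eq:sum}
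\varsigma\lambda'\le\sum_kL_{W^k}[\Psi_k]+CR^{-1}+o(1).
\end{equation}

\subsection{End of proof}
If $Q_k$ meets the boundary, Lemma~\ref{lem:half} and~\eqref{eq:flat} show that
\[
L_{W^k}[\Psi_k]\le\bigl(\ell_\varsigma(G)+\epsilon\bigr)\|\Psi_k\|^2
+M\bigl(\q[\Psi_k]-\Theta_0\|\Psi_k\|^2\bigr)+o(1)\bigl(\q[\Psi_k]+\|\Psi_k\|^2\bigr),
\]
uniformly in $k$. If $Q_k\subset U_B$, then $L_0[\Psi_k]=\|\Psi_k\|^2$, and $\q[\Psi_k]\ge\|\Psi_k\|^2$ because $\Psi_k$ has compact support in $U_B$. The same inequality therefore holds for these $k$, once $M$ has been increased by an amount depending only on $G$. Summing over $k$ and using~\eqref{eq:ims} and~\eqref{eq:sum}, we find
\[
\limsup_{B\to\infty}\varsigma\lambda'\le\ell_\varsigma(G)+\epsilon+CMR^{-2}+CR^{-1}.
\]
Since $M$ does not depend on $R$, we may let $R\to\infty$ and then $\epsilon\to0$. Taking the infimum over $G$ and using Lemma~\ref{lem:value}, we arrive at
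\[
\limsup_{B\to\infty}\varsigma\lambda'\le\varsigma\Theta_0+\tfrac12\delta_0 .
\]
The two choices of $\varsigma$ give~\eqref{eq:bounds}.\qed

\section{The ball, proof of Theorem~\ref{thm:ball}}\label{sec:ball}

Fix $B>0$ and put $b=B/2$ and $\lambda=\lambda_\Omega(B)$. Let $\Psi=ue^{-im\varphi}$ be a normalized ground state with $u$ real. We must show that the number $\lambda'$ in~\eqref{eq:FHm} is positive. This is clear if $m\le0$, since then $y=br^2-m>0$ off the axis. From now on $m\ge1$.

We use spherical coordinates $r=\rho s$, $z=\rho c$, where $s=\sin\theta$ and $c=\cos\theta$. By elliptic regularity $\Psi\in C^\infty(\overline\Omega)$. It vanishes on the axis, so $u/r$ and $\nabla u$ are bounded. Since $\A$ is tangent to $\Sph$,
\begin{equation}\label{eq:pde}
-\Delta u+\Bigl(\frac{y^2}{r^2}-\lambda\Bigr)u=0\quad\text{in }\Omega\setminus\{r=0\},\qquad u_\rho=0\quad\text{on }\Sph .
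\end{equation}
We introduce
\[
K=\int_\Omega\Bigl(u_r^2+\frac{y^2}{r^2}u^2\Bigr)\ed x>0,\qquad
Y=\int_{\Sph}y_+u^2,\qquad y_+=\max(y,0).
\]
Integrals over $\Sph$ are taken with respect to the surface measure $2\pi s\ed\theta=2\pi|\mathrm dz|$. We shall bound $K$ from above and from below in terms of $Y$ and $\lambda'$.

\subsection{A trial state with angular momentum $m-1$}

\begin{lemma}\label{lem:trial}
It holds that
\begin{equation}\label{eq:Kupper}
K-B\lambda'\le\frac{b+m+1}{2b+2m+1}\,Y .
\end{equation}
\end{lemma}

\begin{proof}
Let $E=|\nabla u|^2+(y^2/r^2-\lambda)u^2$. Then $\int_\Omega E\ed x=0$, and on the sphere $E=u_\theta^2+(y^2/s^2-\lambda)u^2$. For a linear vector field $X$, equation~\eqref{eq:pde} gives
\[
\Div\bigl(EX-2(X\cdot\nabla u)\nabla u\bigr)
=E\Div X-2\nabla u\cdot(\nabla X)\nabla u+u^2X\cdot\nabla(y^2/r^2).
\]
The field on the left is bounded, so the axis does not contribute when we integrate. We take $X=x_\perp$ and $X=ze_3$, and note that $r\partial_r(y^2/r^2)=2By-2y^2/r^2$. The result is
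\begin{equation}\label{eq:dilation}
\int_{\Sph}s^2E=2B\lambda'-2K,\qquad\int_{\Sph}c^2E=-2\int_\Omega u_z^2\ed x\le0 .
\end{equation}

The generators $-i\partial_j-BA_j$ of the magnetic translations commute with the components of $-i\nabla+B\A$. Therefore the smooth function
\[
\Phi=\bigl(\partial_1+i\partial_2+b(x_1+ix_2)\bigr)\Psi=we^{-i(m-1)\varphi},
\qquad w=u_r+\Bigl(\frac mr+br\Bigr)u,
\]
solves $(-i\nabla+B\A)^2\Phi=\lambda\Phi$ in $\Omega$. As $\lambda$ is the lowest eigenvalue, Green's formula gives
\begin{equation}\label{eq:green}
0\le\q_B[\Phi]-\lambda\|\Phi\|^2=\int_{\Sph}ww_\rho .
\end{equation}

We compute the right-hand side. From $u_r=su_\rho+cu_\theta/\rho$ and~\eqref{eq:pde} we get, on the sphere,
\begin{gather*}
w=cu_\theta+\frac{m+bs^2}su,\qquad w_\rho=su_{\rho\rho}-cu_\theta+\frac ysu,\\
u_{\rho\rho}=-\frac1s(su_\theta)_\theta+\Bigl(\frac{y^2}{s^2}-\lambda\Bigr)u .
\end{gather*}
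Since $y=bs^2-m$ there,
\[
ww_\rho=scu_\theta u_{\rho\rho}+(m+bs^2)uu_{\rho\rho}-\frac{2mc}suu_\theta
-c^2u_\theta^2+\Bigl(By-\frac{y^2}{s^2}\Bigr)u^2 .
\]
We integrate the first three terms by parts in $\theta$, using that $u$ vanishes at the poles:
\begin{align*}
\int_{\Sph}scu_\theta u_{\rho\rho}
&=\int_{\Sph}\Bigl[-\frac{s^2}2u_\theta^2+\Bigl(\frac{y^2-\lambda s^2}2+\lambda c^2-Bc^2y\Bigr)u^2\Bigr],\\
\int_{\Sph}(m+bs^2)uu_{\rho\rho}
&=\int_{\Sph}\bigl[(m+bs^2)E+(bs^2-Bc^2)u^2\bigr],\\
\int_{\Sph}\frac{2mc}suu_\theta&=m\int_{\Sph}u^2 .
\end{align*}
Adding up, and using $Bs^2y=2y(y+m)$ and $y^2/s^2=y^2+c^2y^2/s^2$, we obtain
\begin{multline*}
\int_{\Sph}ww_\rho=\Bigl(b+m+\frac12\Bigr)\int_{\Sph}s^2E+(m-1)\int_{\Sph}c^2E\\
-\int_{\Sph}\bigl(s^2u_\theta^2+Bc^2u^2\bigr)+\int_{\Sph}y(y+2m+1)u^2 .
\end{multline*}
By~\eqref{eq:dilation} the first term equals $-(2b+2m+1)(K-B\lambda')$, and the next two are non-positive. The last one is at most $(b+m+1)Y$, because $0<y+2m+1\le b+m+1$. Now~\eqref{eq:Kupper} follows from~\eqref{eq:green}.
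\end{proof}

\subsection{A trace inequality}

\begin{lemma}\label{lem:trace}
Let $m\ge1$, $b>0$, $a>0$ and $y(r)=br^2-m$. If $f\in C^1[0,a]$ is real and $f(0)=0$, then
\[
\int_0^a\Bigl((f')^2+\frac{y^2}{r^2}f^2+\frac b{\sqrt m}\,yf^2\Bigr)r\ed r\ge\frac35\,y_+(a)f(a)^2 .
\]
\end{lemma}

\begin{proof}
Define a Lipschitz function $h$ on $\R$ by
\[
h(t)=\begin{cases}
\frac25(1-t),&t\le0,\\[2pt]
\frac35t+\frac25(1-t)^2,&0\le t\le1,\\[2pt]
\frac35t,&t\ge1 .
\end{cases}
\]
Put $\eta=m^{-1/2}\in(0,1]$, $t=\eta y(r)$ and $F(r)=\sqrt m\,h(t)$, so that $F\ge\frac35y_+$. Expanding $\int_0^a(f'-Ff/r)^2r\ed r\ge0$ and integrating by parts gives
\[
\int_0^a\Bigl((f')^2+\frac{F^2+rF'}{r^2}f^2\Bigr)r\ed r\ge F(a)f(a)^2 .
\]
So it suffices to show that $F^2+rF'\le y^2+\eta br^2y$. Since $br^2=m(1+\eta t)$, this is equivalent to
\[
D_\eta(t):=(1+\eta t)\bigl(t-2h'(t)\bigr)+t^2-h(t)^2\ge0 .
\]
As $D_\eta$ is affine in $\eta$, we need only consider $\eta=0$ and $\eta=1$.

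For $t<0$ we have $25D_0=21t^2+33t+16$ and $25D_1=46t^2+53t+16$. Both polynomials have negative discriminant.

For $0<t<1$ we have $0<h\le\frac35$ and $t-2h'=\frac25-\frac35t$. Hence $D_1=h-h^2>0$, and $h^2\le\frac35h$ gives $25D_0\ge19t^2-12t+4>0$.

For $t>1$ we have $t-2h'\ge-\frac15$ and $0<1+\eta t\le2t$. Hence $D_\eta\ge\frac{16}{25}t^2-\frac25t>0$.
\end{proof}

\subsection{End of proof}
We apply Lemma~\ref{lem:trace} to $f=u(\cdot,z)$ with $a=\sqrt{1-z^2}$, multiply by $2\pi$ and integrate over $z\in(-1,1)$. By~\eqref{eq:FHm} this gives
\begin{equation}\label{eq:Klower}
K+\frac b{\sqrt m}\lambda'\ge\frac35Y .
\end{equation}
If $Y=0$, then $B\lambda'\ge K>0$ by~\eqref{eq:Kupper}. If $Y>0$, then $y$ is positive somewhere on the sphere, so $b>m$ and $b+m>2$. Subtracting~\eqref{eq:Kupper} from~\eqref{eq:Klower}, we get
\[
\Bigl(B+\frac b{\sqrt m}\Bigr)\lambda'\ge\Bigl(\frac35-\frac{b+m+1}{2b+2m+1}\Bigr)Y
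=\frac{b+m-2}{5(2b+2m+1)}\,Y>0 .
\]
In both cases $\lambda'>0$, and Theorem~\ref{thm:ball} is proved.\qed

\section{Optimality, proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{thm:sharp} (i)}
Let $\lambda_{\mathbb D}(B)$ be the lowest magnetic Neumann eigenvalue of the unit disc $\mathbb D$. By~\cite[Section~2]{fohe06} there are constants $c_1>0$, $c_2$ and $c_3$ such that
\begin{equation}\label{eq:disc}
\begin{gathered}
\lambda_{\mathbb D}(B)=\Theta_0B-c_1\sqrt B+c_2+\delta_0\Delta_B^2+o(1),\\
\Delta_B=\dist\bigl(\tfrac12B+\xi_0\sqrt B+c_3,\Z\bigr).
\end{gathered}
\end{equation}
(The coefficient of $\Delta_B^2$ is written there as $3C_1\sqrt{\Theta_0}$, with $C_1=u_0(0)^2/3$. It equals $\delta_0$ by Lemma~\ref{lem:dG}.) Together with~\eqref{eq:hemo} for the ball, this shows that $\lambda_\Omega(B)-\lambda_{\mathbb D}(B)\ge cB^{2/3}$ for some $c>0$ and all large $B$.

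Let $U$ be the cylinder $Z=\mathbb D\times(-\frac\pi2,\frac\pi2)$ with a unit half-ball attached at each end. This is a convex domain of class $C^{1,1}$. We claim that
\begin{equation}\label{eq:capsule}
\lambda_U(B)=\lambda_{\mathbb D}(B)+1+o(1).
\end{equation}
The product of a ground state in the disc with $\cos z$, extended by zero, shows that $\lambda_U\le\lambda_{\mathbb D}+1$.

Conversely, let $\Psi$ be a normalized ground state in $U$. Let $\nu$ and $Q$ be the contributions of the two half-balls to $\|\Psi\|^2$ and $\q_B[\Psi]$. Even reflection in the flat faces gives $Q\ge\lambda_\Omega\nu$. Using the disc in each cross-section of $Z$, we have
\begin{equation}\label{eq:split}
1\ge\lambda_U-\lambda_{\mathbb D}\ge(Q-\lambda_{\mathbb D}\nu)+\int_Z|\partial_z\Psi|^2\ed x .
\end{equation}
Hence $\nu=\bigo(B^{-2/3})$ and $Q=\bigo(B^{1/3})$.

Let $g(z)$ be the norm of $\Psi(\cdot,z)$ in $L^2(\mathbb D)$. The trace inequality in the half-balls, applied to $|\Psi|$, and the diamagnetic inequality give
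\[
g(\pm\pi/2)^2\le C\bigl(\nu+\sqrt{\nu Q}\bigr)=\bigo(B^{-1/6}).
\]
Also $\int g^2\ed z=1-\nu\to1$. We subtract from $g$ the affine function with the same boundary values, and use that the first Dirichlet eigenvalue of $(-\frac\pi2,\frac\pi2)$ is $1$. This gives $\int_Z|\partial_z\Psi|^2\ed x\ge\int(g')^2\ed z\ge1-o(1)$. With~\eqref{eq:split}, the claim~\eqref{eq:capsule} follows.

Now choose $B_n\to\infty$ with $\Delta_{B_n}=\frac12$, and fix $0<\epsilon<1$. Then $\Delta_{B_n\pm\epsilon}\to\frac12(1-\epsilon)$. By~\eqref{eq:disc} and~\eqref{eq:capsule},
\[
\lim_{n\to\infty}\frac{\lambda_U(B_n\pm\epsilon)-\lambda_U(B_n)}{\pm\epsilon}
=\Theta_0\mp\delta_0\Bigl(\frac12-\frac\epsilon4\Bigr).
\]
These quotients are averages of $\lambda_U'$. Letting $\epsilon\to0$, we see that both outer inequalities in~\eqref{eq:bounds} are equalities.\qed

\begin{remark}
The expansion of $\lambda_\Omega$ in~\cite{fope} also contains a term of the form $\delta_0\Delta_B^2$, which would make the ball an example. We have not relied on it. In the calculation of $\lambda_4$ in the arXiv version of~\cite{fope}, the corrector $\varphi_1$ is treated as independent of the parameter $\zeta_2$, and it seems to us that its dependence on $\zeta_2$ changes this coefficient. Nothing in the present paper depends on this point.
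\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp} (ii)}
For $0<\alpha\le\frac14$ let
\[
U=\{0<z<1,\ |\zeta|<\alpha z\},\qquad\zeta=\tfrac12(r^2-1).
\]
This is a ring with a sharp circular edge at $z=0$, and it is a Lipschitz domain. We take $\alpha$ small and $B\ge1/\alpha$. The positive constants $c$ and $C$ below are absolute.

The volume element is $2\pi\ed\zeta\ed z$, which is invariant under $\zeta\mapsto-\zeta$. With $d=B/2-m$ we have $y=B\zeta+d$ and $r^2=1+2\zeta\in(\frac12,\frac32)$, and the form~\eqref{eq:qm} reads
\[
\q^{(m)}[u]=\int_U\Bigl(r^2u_\zeta^2+u_z^2+\frac{y^2}{r^2}u^2\Bigr)\ed x .
\]
Let $ue^{-im\varphi}$ be any normalized ground state with $u$ real, let $\lambda=\lambda_U(B)$, and let $\lambda'$ be given by~\eqref{eq:FHm}. We shall show that $\lambda'$ is close to $d$.

\subsubsection{A priori bounds}
The trial function $(1-\sqrt{\alpha B}\,z)_+$, with an angular momentum within $\frac12$ of $B/2$, gives $\lambda\le C\alpha B$. We claim that also
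\begin{equation}\label{eq:dbound}
\lambda\ge c\min(B,d^2).
\end{equation}
On a $\zeta$-interval $I$ of length $l\le B^{-1/2}$, we have $|y|\ge Bl/4$ on at least half of $I$. The Poincar\'e inequality then gives
\[
\int_I\bigl((f')^2+y^2f^2\bigr)\ed\zeta\ge cB^2l^2\int_If^2\ed\zeta .
\]
If a slice $\{|\zeta|<\alpha z\}$ has length at most $|d|/B$, then $|y|\ge|d|/2$ on it. Otherwise, assuming as we may that $d\neq0$, we cut it into intervals with lengths in $[l_0/2,l_0]$, where $l_0=\min(|d|/B,B^{-1/2})$. This proves~\eqref{eq:dbound}.

For small $\alpha$ it follows that $\lambda\le B/2$ and $d^2\le C\alpha B$, and so
\begin{equation}\label{eq:ap1}
\|yu\|+\|B\zeta u\|\le C\sqrt{\alpha B}.
\end{equation}
Formula~\eqref{eq:gsr} with $f=\zeta$ gives $\q^{(m)}[\zeta u]=\lambda\|\zeta u\|^2+\|ru\|^2\le C$. Therefore
\begin{equation}\label{eq:ap2}
\|\zeta u_\zeta\|+\|\zeta yu\|\le C .
\end{equation}

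\subsubsection{The odd part of the ground state}
Let $v$ be the part of $u$ that is odd in $\zeta$, and put
\[
S=\int_U\bigl(v_\zeta^2+v_z^2+(B^2\zeta^2+d^2)v^2\bigr)\ed x .
\]
Since $v$ vanishes at $\zeta=0$, Hardy's inequality and the bound $(2\zeta)^{-2}+B^2\zeta^2\ge B$ give $S\ge B\|v\|^2$. We test the eigenvalue equation against $v$, writing $y^2/r^2=B^2\zeta^2+d^2+2Bd\zeta-2\zeta y^2/r^2$. By parity and~\eqref{eq:ap2},
\[
\frac S2\le S-\lambda\|v\|^2
=-2\int_U\Bigl(\zeta u_\zeta v_\zeta+Bd\,\zeta uv-\frac{\zeta y^2}{r^2}uv\Bigr)\ed x
\le C(1+|d|)\sqrt S .
\]
Thus $\|v\|\le C(1+|d|)B^{-1/2}$. By parity again, and~\eqref{eq:ap1},
\[
|\lambda'-d|=\Bigl|\int_UB\zeta u^2\ed x\Bigr|=2\Bigl|\int_UB\zeta uv\ed x\Bigr|
\le C\sqrt\alpha\,(1+|d|).
\]
We know from Lemma~\ref{lem:current} that $|\lambda'|\le1$. For small $\alpha$ we conclude that $|d|\le2$, and then that
\begin{equation}\label{eq:close}
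|\lambda'-d|\le C\sqrt\alpha .
\end{equation}

\subsubsection{End of proof}
Comparison with the neighbouring angular momenta, together with~\eqref{eq:ap1}, gives
\[
0\le\q^{(m\pm1)}[u]-\lambda=\int_U\frac{1\mp2y}{1+2\zeta}u^2\ed x
\le1\mp2\lambda'+C\alpha .
\]
By~\eqref{eq:close} it follows that $|d|\le\frac12+C\sqrt\alpha$. Fix $\alpha$ so small that $C\sqrt\alpha<\frac16$, both here and in~\eqref{eq:close}. If $B\in[2k-\frac23,2k-\frac13]$ with $k$ large, the bound $|d|<\frac23$ forces $m=k$. Then $d\le-\frac16$, and $\lambda'<0$ by~\eqref{eq:close}.\qed

\appendix
\section{The de Gennes operator}\label{sec:model}

For $\xi\in\R$, let $\mu(\xi)$ be the lowest eigenvalue of the Neumann operator in $L^2(\R_+)$ with quadratic form
\[
\h_\xi[f]=\int_0^\infty\bigl(|f'|^2+(t+\xi)^2|f|^2\bigr)\ed t .
\]
The following facts are standard, see~\cite[Section~3.2]{fohebook} and~\cite[Appendix~A]{fope}.

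\begin{lemma}\label{lem:dG}
The eigenvalue $\mu(\xi)$ is simple and smooth in $\xi$. It tends to $1$ as $\xi\to-\infty$ and to $+\infty$ as $\xi\to+\infty$. Its minimum $\Theta_0\in(\frac12,1)$ is attained at a single point $\xi_0=-\sqrt{\Theta_0}$. The positive normalized ground state $u_0$ at $\xi_0$ is a Schwartz function, and
\begin{gather*}
\int_0^\infty(t+\xi_0)u_0^2\ed t=0,\qquad\int_0^\infty(t+\xi_0)^2u_0^2\ed t=\frac{\Theta_0}2,\\
\delta_0:=\tfrac12\mu''(\xi_0)=|\xi_0|u_0(0)^2\in(0,1).
\end{gather*}
\end{lemma}

For $\varsigma\in\{-1,1\}$ and real $G\in C_0^\infty(\R)$ we put
\begin{equation}\label{eq:ell}
\mathfrak l_\xi[f]=\int_0^\infty\Bigl(\frac{1+(1+G')^2}2-2\varsigma(t+\xi)G\Bigr)|f|^2\ed t,
\qquad\ell_\varsigma(G)=\mathfrak l_{\xi_0}[u_0].
\end{equation}

\begin{lemma}\label{lem:stable}
For every $\epsilon>0$ there exists $M>0$ such that, for all $\xi\in\R$ and all $f$ in the form domain,
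\[
\mathfrak l_\xi[f]\le\bigl(\ell_\varsigma(G)+\epsilon\bigr)\|f\|^2+M\bigl(\h_\xi[f]-\Theta_0\|f\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $M=n$, with $\xi_n$ and a normalized $f_n$, for every $n$. Since $|\mathfrak l_\xi[f]|\le C(\h_\xi[f]+\|f\|^2)$ uniformly in $\xi$, we must have $\h_{\xi_n}[f_n]\to\Theta_0$. Then $\mu(\xi_n)\to\Theta_0$, so $\xi_n\to\xi_0$. By compactness of the form domain in $L^2$ and simplicity of the ground state, $|f_n|\to u_0$ in $L^2(\R_+)$. The weights in~\eqref{eq:ell} converge uniformly. Hence $\mathfrak l_{\xi_n}[f_n]\to\ell_\varsigma(G)$, which contradicts $\mathfrak l_{\xi_n}[f_n]>\ell_\varsigma(G)+\epsilon$.
\end{proof}

\begin{lemma}\label{lem:value}
It holds that $\inf_G\ell_\varsigma(G)\le\varsigma\Theta_0+\frac12\delta_0$.
\end{lemma}

\begin{proof}
Let $\omega=u_0'/u_0$. Then $\omega(0)=0$ and $\omega'+\omega^2=(t+\xi_0)^2-\Theta_0$. The asymptotics of the Weber functions give $\omega\sim-t$ as $t\to\infty$, so $\omega$ and $\omega'$ grow at most polynomially. By cutting off and using dominated convergence, we may therefore insert $G=-t-\varsigma\omega$ in~\eqref{eq:ell}.

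By Lemma~\ref{lem:dG} and an integration by parts,
\begin{gather*}
2\int_0^\infty t(t+\xi_0)u_0^2\ed t=\Theta_0,\\
2\int_0^\infty\omega(t+\xi_0)u_0^2\ed t=\int_0^\infty(t+\xi_0)(u_0^2)'\ed t=\delta_0-1 .
\end{gather*}
Differentiating the equation for $\omega$ gives $(u_0^2\omega')'=2(t+\xi_0)u_0^2$. We multiply by $\omega$ and integrate, and find $\int_0^\infty(\omega')^2u_0^2\ed t=1-\delta_0$. Consequently
\[
\ell_\varsigma(-t-\varsigma\omega)=\frac{1+(1-\delta_0)}2+\varsigma\Theta_0+(\delta_0-1)
=\varsigma\Theta_0+\frac12\delta_0 .\qedhere
\]
\end{proof}

\end{document}
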